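\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theo}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}

\title{The $T$--genus is not bounded by the $4$--dimensional clasp number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $T$--genus of a knot is its $\Delta$--distance to the set of slice knots. Moussard proved that it is at least the balanced $4$--dimensional clasp number, deduced that its difference with the slice genus is unbounded, and asked whether its difference with the balanced clasp number is unbounded too. We show that the $T$--genus takes every positive value on knots with clasp number one, and that Moussard's inequality is the only relation between the two invariants on non-slice knots. We exhibit knots with clasp number one whose $T$--genus grows linearly with the number of twists, and we determine the $T$--genus of every torus knot up to a factor $5$. We also prove that the twist knot with $2n-1$ half-twists has $T$--genus at least $\sqrt n/3$, whereas the topological $T$--genus of a twist knot is at most $2$. The lower bounds come from singular instantons with small holonomy.
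\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Murakami and Sugishita \cite{MS} defined the $T$--genus of a knot by counting borromean triple points on singular disks in the $3$--sphere. With Kawauchi \cite{KMS}, they identified it with the number of $\Delta$--moves needed to make the knot slice. It is a concordance invariant, it is at least the slice genus, and its parity is the Arf invariant. Moussard \cite{Mou} proved that it is also at least the balanced $4$--dimensional clasp number. Combining this with a theorem of Daemi and Scaduto \cite{DS}, she showed that the difference between the $T$--genus and the slice genus is unbounded. She asked whether the same is true with the balanced clasp number in place of the slice genus, and she conjectured that the $T$--genus of twist knots grows linearly.

Other gaps between clasp numbers and the slice genus were found by Feller and Park \cite{FP}, Miller \cite{Mil} and Livingston \cite{Liv}. The bounds on the $T$--genus that follow from these works all pass through the balanced clasp number, so they do not address the question. Much more is known about the $\Delta$--unknotting number, see \cite{Oka,NNU} and the recent papers \cite{BL,Nak}. However, the main tool there is the second coefficient of the Conway polynomial, which is not a concordance invariant.

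We answer Moussard's question in a strong form: the $T$--genus is already unbounded on knots with genus one and unknotting number one, and we find all the pairs of values taken by the balanced clasp number and the $T$--genus. We obtain the linear growth she expected on a family of knots with clasp number one, namely the differences of consecutive two-strand torus knots. We also show that the $T$--genus of torus knots is quadratic in their slice genus. For the twist knots themselves, we do not settle the conjecture. We prove a square root lower bound when the number of half-twists is odd, and we show that the conjecture fails in the topological category.

The proofs use the singular instantons of Kronheimer and Mrowka \cite{KM1}, with a holonomy of angle $\pi/N$ around the surface. A positive double point can supply an energy $1/N^2$. Our main observation is that a borromean point can supply at most $\pi/N^3$, because the longitudes of the borromean link are commutators of meridians. For large $N$, it thus takes many borromean points to replace one double point.

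The use of singular instantons to study double points is due to Kronheimer \cite{Kro}, and clasp numbers were bounded by Chern--Simons invariants in \cite{DS}, for traceless holonomy. Floer theories for other rational holonomies were built by Echeverria \cite{Ech} and Imori \cite{Imo}; the latter also announces a corresponding extension of the invariant used in \cite{DS}. We need only the analytic foundations of these theories. In place of Floer homology, we use a compactness argument in the manner of Fintushel--Stern \cite{FS}, Furuta \cite{Fur} and Hedden--Kirk \cite{HK}.

\vspace{1ex}

\noindent\textbf{Conventions.}
Manifolds and links are oriented, and everything is smooth unless otherwise stated. The concordance inverse of a knot $J$ is written $-J$. The Alexander polynomial $\Delta_K$ is symmetric, with $\Delta_K(1)=1$. We identify $SU(2)$ with the unit quaternions and we set $[x,y]=xyx^{-1}y^{-1}$.

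\section{Definitions and main statements} \label{secdef}

The {\em $\Delta$--move} \cite{MN} replaces the $3$--braid $s_1s_2^{-1}s_1$ with $s_2s_1^{-1}s_2$, for any orientations of the strands. It amounts to joining the three components of a split borromean link to the knot by bands. The {\em $T$--genus} $T_s(K)$ and the {\em ribbon $T$--genus} $T_r(K)$ of a knot $K$ are the least numbers of $\Delta$--moves that turn $K$ into a slice knot and into a ribbon knot respectively. These agree with the definitions by triple points, see \cite{KMS} and \cite[Theorem~4.2]{Mou}. The $T$--genus is a concordance invariant, and it is subadditive under connected sum.

We say that $K$ is {\em planar cobordant} to links $L_1,\dots,L_r$ if the complement of $r$ disjoint open balls in $B^4$ contains a properly embedded connected surface of genus $0$ that meets $\partial B^4$ along $K$ and the other boundary spheres along the $L_i$. The traces of the band sums show that $K$ is planar cobordant to $T_s(K)$ borromean links.

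For a link $L$ with vanishing linking numbers, {\em ie} an algebraically split link, consider the unions of disks immersed in $B^4$ with transverse double points and bounded by $L$. The {\em $4$--dimensional clasp number} $c_4(L)$ is the least number of double points. The {\em balanced} one, $c_4^b(L)$, is the least $p$ for which there can be exactly $p$ double points of each sign. Let $g_s$ be the slice genus and $u$ the unknotting number. For knots, we have \cite{Mou}
$$g_s\leq c_4^b\leq c_4\leq u\qquad\text{and}\qquad c_4^b\leq T_s\leq T_r.$$

Our first result shows that $T_s$ is not bounded by any function of $c_4^b$. Let $T(p,q)$ denote the torus knot, for coprime $p,q\geq2$.

\begin{theo}[Theorem~\ref{thlinear}]
For $k\geq1$, the knot $D_k=T(2,2k+1)\,\sharp\,{-T(2,2k-1)}$ satisfies $g_s(D_k)=c_4^b(D_k)=c_4(D_k)=1$ and
$$\tfrac25\,k\leq T_s(D_k)\leq T_r(D_k)\leq k.$$
\end{theo}

The knot $D_k$ has a diagram with $4k$ crossings in which one crossing change produces a slice knot. Among such diagrams, linear growth is the fastest possible, since a crossing change in a diagram with $n$ crossings costs at most $n$ $\Delta$--moves (see \cite{BL}).

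For torus knots, $g_s=c_4^b=u=\frac12(p-1)(q-1)$, and the $T$--genus has the order of the square of this number.

\begin{theo}[Theorem~\ref{thtorus}]
For every torus knot,
$$\frac{(p^2-1)(q^2-1)}{120}\leq T_s(T(p,q))\leq T_r(T(p,q))\leq\frac{(p^2-1)(q^2-1)}{24}.$$
\end{theo}

The upper bound here is the $\Delta$--unknotting number, computed in \cite{NNU}.

As in \cite{Mou}, let $K_m$ be the twist knot with $m$ half-twists, so that $K_1$ is a trefoil and $K_2$ is the figure-eight knot. For $m\geq1$, it has genus one and unknotting number one.

\begin{theo}[Theorem~\ref{thtwist}]
For all $n\geq1$, $T_s(K_{2n-1})\geq\frac13\sqrt n$.
\end{theo}

Both $c_4^b$ and $T_s$ vanish exactly on slice knots. Hence the next result completes the list of their pairs of values.

\begin{theo}[Corollary~\ref{corpairs}]
For all integers $1\leq c\leq t$, there is a knot with $g_s=c_4^b=c_4=u=c$ and $T_s=t$. For $c=1$, it can be chosen to be a twist knot.
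\end{theo}

All these lower bounds are instances of one inequality, Theorem~\ref{thmain}. For twist knots, the phenomenon is a smooth one. Let $T^{\mathrm{top}}(K)$ be the least number of borromean links to which $K$ is planar cobordant by a locally flat surface.

\begin{theo}[Theorem~\ref{thtop} and Corollary~\ref{cortop}]
Every twist knot satisfies $T^{\mathrm{top}}\leq2$. There are knots with Alexander polynomial $1$, with $c_4^b\leq3$ and with arbitrarily large $T$--genus.
\end{theo}

The best upper bound we know for $T_s(K_{2n-1})$ is $n$. Our method requires a non-zero Levine--Tristram signature and gives nothing for $K_{2n}$. The following thus remains open.

\begin{question}
Does $T_s(K_{2n-1})$ grow linearly? Is $T_s(K_{2n})$ unbounded?
\end{question}

\section{Fillings, instantons and Chern--Simons invariants}

In this section, we compare the Chern--Simons invariants at the two ends of a planar cobordism. Fix an integer $N\geq3$ and set
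$$\alpha=\frac1{2N},\qquad\omega=e^{2\pi i/N}.$$
If $V$ is a Seifert matrix of a knot $K$, then $\sigma_\omega(K)$ is the signature of $(1-\omega)V+(1-\bar\omega)V^T$. The determinant of this matrix shows that
\begin{equation} \label{eqsign}
\Delta_K(\omega)<0\quad\Longrightarrow\quad\sigma_\omega(K)\equiv2\pmod4.
\end{equation}

A {\em pair} $(X,\Sigma)$ is a $4$--manifold with a properly embedded surface. We view it as an orbifold with cone angle $2\pi/\nu$ along $\Sigma$, where $\nu$ is a fixed large multiple of $2N$. A {\em connection} on the pair is an orbifold $SU(2)$--connection whose holonomy around small meridians of $\Sigma$ tends to the conjugacy class of $e^{\ii\pi/N}$. Its {\em energy} is
$$\kappa(A)=\frac1{8\pi^2}\int\mathrm{tr}(F_A\wedge F_A).$$
An {\em instanton} is an anti-self-dual connection of finite energy; this energy is non-negative. When we speak of instantons on a pair with boundary, we mean that a half-infinite cylinder with a product metric has been attached.

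The flat connections on $(S^3,L)$ correspond to the representations $\pi_1(S^3\setminus L)\to SU(2)$ that send each meridian to a conjugate of $e^{\ii\pi/N}$. We call these {\em admissible}. We write $\Theta$ for the one that sends all oriented meridians to $e^{\ii\pi/N}$.

We use the following standard facts. See \cite{KM1}, \cite[Sections~2--3]{KM2} and \cite[Section~2]{Imo}, and see \cite[Chapters~3--5]{Don} for the analysis on cylindrical ends.
\begin{itemize}
\item[(A)] On a closed connected pair, a connection has an instanton number $k\in\Z$ and a monopole number $l\in\Z$, and
\begin{align*}
\kappa(A)&=k+2\alpha l-\alpha^2\,\Sigma\cdot\Sigma,\\
\mathrm{ind}(d_A^*\oplus d_A^+)&=8k+4l-3(1-b_1(X)+b^+(X))+\chi(\Sigma).
\end{align*}
\item[(B)] Take anti-self-dual connections with bounded energies, defined on open sets that exhaust a pair. Up to gauge and away from finitely many points, a subsequence converges on compact sets to an instanton, whose energy is at most the lower limit of the energies. If the energies tend to $0$, there is no exceptional point and the limit is flat.
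\item[(C)] Assume the boundary is $(S^3,K)$, for a knot with $\Delta_K(\omega)\neq0$. Then $\Theta$ is isolated and non-degenerate. Modulo gauge, the anti-self-duality equation for connections asymptotic to $\Theta$ is Fredholm in Sobolev spaces with a small exponential weight. If a sequence of such instantons loses no energy in the limit (B), then up to gauge a subsequence converges in these spaces.
\end{itemize}

Two connections on a compact pair that agree near the boundary glue to a connection on the double, where the surface has self-intersection $0$. By (A), their energies agree modulo $\frac1N\Z$. Hence an admissible representation $\rho$ has a well-defined {\em Chern--Simons invariant}
$$\cs(\rho)\in\R\big/\tfrac1N\Z,$$
the energy of any connection on $[0,1]\times(S^3,L)$ that equals $\rho$ near $0$ and $\Theta$ near $1$. Letting $\rho$ range over the admissible representations of $L$, we define:
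\begin{itemize}
\item $\tau_N(L)$, the infimum of the positive real numbers congruent to some $\pm\cs(\rho)$,
\item $\beta_N(L)$, the supremum of the distances from $\cs(\rho)$ to $0$ in $\R/\frac1N\Z$.
\end{itemize}
Both numbers are unchanged under mirror image. We will compute them with the following version of a formula of Kirk and Klassen \cite{KK}.

\begin{lemma} \label{lemmaKK}
Let $L$ be an algebraically split link with meridians $\mu_j$ and preferred longitudes $\lambda_j$. Let $(\rho_t)_{0\leq t\leq1}$ be a path of representations that starts at the trivial one. Assume that
$$\rho_t(\mu_j)=e^{\varphi(t)U_j(t)},\qquad\rho_t(\lambda_j)=e^{\psi_j(t)U_j(t)},$$
where the $U_j$ are unit imaginary quaternions, all paths are piecewise smooth, $\varphi(0)=\psi_j(0)=0$ and $\varphi(1)=\pi/N$. Then
$$\cs(\rho_1)=\pm\frac1{2\pi^2}\sum_j\int\psi_j\,d\varphi.$$
\end{lemma}
\begin{proof}
Reparametrize the path so that it is smooth, and stationary near its ends. Let $m,l\in\R/\Z$ be the meridional and longitudinal coordinates around a component of $L$. Choose flat connections $A_t$ on the exterior $E$ of $L$, with holonomy $\rho_t$, such that $A_0=0$ and $A_t=-\ii(\varphi\,dm+\psi_j\,dl)$ near the $j$--th boundary torus. This is possible since $[0,1]\times E$ deformation retracts onto $(\{0\}\times E)\cup([0,1]\times\partial E)$. The resulting connection on $[0,1]\times E$ has curvature $F=dt\wedge\dot A_t$, so that $F\wedge F=0$.

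Extend it over the $j$--th solid torus as $-\ii(f\,dm+\psi_j\,dl)$. Here $f$ depends on $t$ and on the radius, equals $\varphi(t)$ near the boundary, and equals $\pi/N$ near the core and near $t=1$. On this piece, $\mathrm{tr}(F\wedge F)=-4\,df\wedge dm\wedge d\psi_j\wedge dl$. Thus, up to a sign that does not depend on $j$, its energy is
$$\frac1{2\pi^2}\int\Big(\frac\pi N-\varphi\Big)\,d\psi_j=\frac1{2\pi^2}\int\psi_j\,d\varphi.$$
The connection equals $\rho_1$ near $t=1$, and near $t=0$ it can be taken independent of the path. Apply the same construction to the abelian path that ends at $\Theta$. There $\psi_j=0$, because $L$ is algebraically split, and the energy vanishes. Gluing the two connections along $t=0$ gives the result.
\end{proof}

Take immersed disks in $B^4$ bounded by $L$, with $p$ positive double points and any number of negative ones, and blow up all the double points. This produces disjoint embedded disks $\Sigma$ in a connected sum $X$ of $B^4$ with copies of $\overline{\CP}^2$. We call $(X,\Sigma)$ a {\em filling of $L$ of weight $p$}. The two sheets through a double point meet the exceptional sphere with equal signs if the point is positive, and with opposite signs if it is negative. Hence $[\Sigma]=2(e_1+\dots+e_p)$, in a basis $(e_i)$ of $H_2(X,\partial X)\cong H_2(X)$ such that $e_i\cdot e_j=-\delta_{ij}$.

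Let $\eta$ be a real $1$--form on $X\setminus\Sigma$ which is an angular form near $\Sigma$ and is closed near $\partial X$. One obtains it from the line bundle dual to $\Sigma$, trivialized off $\Sigma$, by choosing a connection that is flat near $\partial X$. The form $d\eta/2\pi$ is dual to $\pm[\Sigma]$. Thus the abelian connection $A_\Sigma=-\alpha\eta\,\ii$ equals $\Theta$ near the boundary and satisfies
$$\kappa(A_\Sigma)=-\alpha^2[\Sigma]^2=\frac p{N^2}.$$

\begin{lemma} \label{lemmaenergy}
Let $A$ be an instanton on a filling of $L$ of weight $p$, and assume that $\delta=p/N^2-\kappa(A)$ is positive. Then $\delta\geq\tau_N(L)$. If $p\leq N/2$, then also $\delta\leq\beta_N(L)$.
\end{lemma}
\begin{proof}
By (B), the restrictions of $A$ to a sequence of unit segments that go to infinity in the end converge, up to gauge, to a flat connection $\rho$. Cut $A$ off on these segments. This gives connections that equal $\rho$ near the boundary and whose energies tend to $\kappa(A)$. These energies are congruent to $\kappa(A_\Sigma)-\cs(\rho)$. Hence $\delta\equiv\cs(\rho)$ modulo $\frac1N\Z$, which proves the first claim. If $p\leq N/2$, then $0<\delta\leq\frac1{2N}$ because $\kappa(A)\geq0$, so that $\delta$ is the distance from $\cs(\rho)$ to $0$.
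\end{proof}

The adjoint bundle of $A_\Sigma$ splits as $\R\oplus\LL$, where $\LL$ is an orbifold complex line bundle.

\begin{lemma} \label{lemmaindex}
On a filling of a knot $K$ with $\Delta_K(\omega)\neq0$, the operator $d^*\oplus d^+$ with coefficients in $\LL$ has complex index $-\frac12\sigma_\omega(K)$.
\end{lemma}
\begin{proof}
The cohomology of the boundary with coefficients in $\LL$ vanishes, so that the index is defined without weights and is additive under gluing. Let $S\subset B^4$ be a pushed-in Seifert surface of genus $g$, with its flat abelian connection, and glue $-(B^4,S)$ to $(X,\Sigma)$. On the resulting closed pair, the connection is still of the form $-\alpha\eta\,\ii$, so that $k=l=0$. By (A), the real index is $-1-2g$. The summand $\R$ contributes $-1$, hence the complex index on $\LL$ is $-g$.

On $-(B^4,S)$, the kernel and the cokernel are eigenspaces of $L^2$ harmonic forms on the $\nu$--fold cyclic branched cover. This cover is simply connected. Up to conjugation, its intersection form on the relevant eigenspace is the opposite of $(1-\omega)V+(1-\bar\omega)V^T$, see \cite{Vir}, and it is non-degenerate of rank $2g$. The index on this piece is therefore $-(g-\frac12\sigma_\omega(K))$. Subtracting it from $-g$ gives the result.
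\end{proof}

\begin{proposition} \label{propexist}
Let $K$ be a knot with $\Delta_K(\omega)\neq0$ and $\sigma_\omega(K)<0$, and let $(X,\Sigma)$ be a filling of $K$ of weight $p$. For every orbifold metric with a cylindrical end, there is an instanton on $(X,\Sigma)$ of energy at most $p/N^2-\tau_N(K)$.
\end{proposition}
\begin{proof}
Consider the connections that differ from $A_\Sigma$ by a form in the weighted Sobolev space of (C). They all have energy $p/N^2$. Their quotient by the gauge transformations that tend to $1$ at infinity is a connected Hilbert manifold, on which $A\mapsto F_A^+$ is a Fredholm section. Let $\M$ be its zero set. The circle $\Gamma=\mathrm{Stab}(A_\Sigma)/\{\pm1\}$ acts and the section is equivariant. The action is free away from the abelian connections.

We first check that $\M$ contains exactly one abelian point. Since $\Sigma$ is connected, an abelian connection is obtained from $A_\Sigma$ by twisting with an ordinary line bundle on $X$. If the Chern class of this bundle has coordinates $n_i\in\Z$, the energy is
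$$\sum_{i\leq p}\Big(n_i\pm\frac1N\Big)^2+\sum_{i>p}n_i^2.$$
As $N\geq3$, it equals $p/N^2$ only if all the $n_i$ vanish. For the trivial bundle, the abelian equation has a unique solution up to gauge, because $b_1(X)=b^+(X)=0$. This solution is fixed by $\Gamma$. At this point, the linearized section is an isomorphism on the summand $\R$. On the summand $\LL$, where $\Gamma$ acts by scalars, it is complex linear of index $d=-\frac12\sigma_\omega(K)>0$, by Lemma~\ref{lemmaindex}.

Next, we show that $\M$ is not compact. Assume that it is. A Fredholm section is locally proper, so that the zero set remains compact under small finite rank perturbations supported near $\M$. In a slice at the fixed point, add a small complex linear map of finite rank on the summand $\LL$, multiplied by an invariant cut-off function, so as to make the linearization onto. This does not change the section on abelian connections. The other zeros lie where $\Gamma$ acts freely, and a further small equivariant perturbation makes them regular, as in \cite[Section~4.3]{DK}. The zero set is now a closed $2d$--manifold with a circle action that is free except at one fixed point. Remove an invariant ball around this point and take the quotient. We get a compact manifold with boundary $\CP^{d-1}$, over which the Hopf bundle extends. This is impossible, since $c_1^{d-1}$ is non-zero modulo $2$ on $\CP^{d-1}$.

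By (B) and (C), some sequence in $\M$ therefore has a limit of energy strictly less than $p/N^2$. Lemma~\ref{lemmaenergy} applies to this limit.
\end{proof}

\begin{theorem} \label{thcob}
Let $K$ be a knot with $\Delta_K(\omega)\neq0$ and $\sigma_\omega(K)\neq0$. Assume that $K$ is planar cobordant to algebraically split links $L_1,\dots,L_r$ such that $c_4^b(L_i)\leq N/2$ for all $i$. Then
$$\tau_N(K)\leq\sum_{i=1}^r\beta_N(L_i).$$
\end{theorem}
\begin{proof}
Taking mirror images if necessary, assume $\sigma_\omega(K)<0$. Choose fillings $(X_i,\Sigma_i)$ of the $L_i$, of weights $p_i\leq N/2$. Gluing them to the planar cobordism gives a filling of $K$ of weight $p=\sum p_i$. Insert a cylinder of length $\ell$ along each $\partial X_i$. For each $\ell$, Proposition~\ref{propexist} provides an instanton of energy at most $p/N^2-\tau_N(K)$.

Restrict these instantons to the disjoint regions formed by the $X_i$ and their cylinders, and let $\ell$ tend to infinity. By (B), a subsequence yields instantons $A_i$ on the $(X_i,\Sigma_i)$ with
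$$\sum_i\kappa(A_i)\leq\frac p{N^2}-\tau_N(K).$$
On the other hand, Lemma~\ref{lemmaenergy} gives $\kappa(A_i)\geq p_i/N^2-\beta_N(L_i)$ for each $i$.
\end{proof}

\section{The borromean link and the $T$--genus}

We begin with a computation of commutators that will also serve for twist knots. Let $0<\varphi<\frac\pi2$, $c=\cos\varphi$ and $s=\sin\varphi$. Up to conjugation, two non-commuting conjugates of $e^{\ii\varphi}$ are $x=c+sX$ and $y=c+sY$, where
\begin{equation} \label{eqXY}
X=\cos h\ \ii+\sin h\ \jj,\qquad Y=\cos h\ \ii-\sin h\ \jj,\qquad0<h<\tfrac\pi2.
\end{equation}

\begin{lemma} \label{lemmacomm}
Set $P=1-2s^2\sin^2h$ and $Q=2cs\sin h$. Then $[x,y^{-1}]=e^{\gamma W}$, where $\gamma\in(0,\pi)$ and the unit vector $W$ are given by
$$\sin\frac\gamma2=s^2\sin2h,\qquad W=\frac{Q\,\ii+P\,\kk}{\cos(\gamma/2)}.$$
If $\varphi\leq\frac\pi3$, then $\gamma\leq2\varphi^2$.
\end{lemma}
\begin{proof}
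With $R=s^2\sin2h$, we have $xy^{-1}=P+Q\jj+R\kk$ and $x^{-1}y=P-Q\jj+R\kk$. In particular $P^2+Q^2+R^2=1$. The product is $1-2R^2+2R(Q\ii+P\kk)$, as claimed. For $\varphi\leq\frac\pi3$,
$$\sin\frac\gamma2\leq\sin^2\varphi\leq\varphi^2-\frac{\varphi^4}3+\frac{2\varphi^6}{45}\leq\varphi^2-\frac{\varphi^6}6\leq\sin(\varphi^2),$$
and $\varphi^2<\frac\pi2$.
\end{proof}

The non-abelian representations in the next proof are related to the spherical cone structures on the borromean link, see \cite{HLM}. We derive what we need directly.

\begin{proposition} \label{propborro}
The borromean link $B$, with any orientation, satisfies $\beta_N(B)\leq\pi/N^3$.
\end{proposition}
\begin{proof}
The group of $B$ is generated by meridians $x,y,z$, with longitudes $[y,z^{-1}]$, $[z,x^{-1}]$, $[x,y^{-1}]$ respectively, up to inversion. The relations say that each meridian commutes with its longitude. An abelian admissible representation is joined to the trivial one through abelian representations, so that its Chern--Simons invariant vanishes by Lemma~\ref{lemmaKK}.

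For $0<\varphi\leq\frac\pi3$, consider a non-abelian representation $x=c+sX$, $y=c+sY$, $z=c+sZ$, where $X,Y,Z$ are unit vectors. By cyclic symmetry, we can assume that $x$ and $y$ do not commute and are given by \eqref{eqXY}. Since $z$ commutes with $[x,y^{-1}]$, we have $Z=\epsilon W$ with $\epsilon=\pm1$. Thus
$$Z\cdot X=Z\cdot Y=\frac{\epsilon\,cs\sin2h}{\sqrt{1-s^4\sin^22h}}.$$
The first equality forces $Z\neq\pm X,\pm Y$, so that no two generators commute. The same argument applied to the other pairs shows that the three inner products are all equal to $v=X\cdot Y=\cos2h$. Hence $v$ has sign $\epsilon$ and
\begin{equation} \label{eqquartic}
s^4v^4+c^2(1+2s^2)v^2-c^2s^2=0.
\end{equation}
This equation has exactly one root of sign $\epsilon$, namely
$$v=\epsilon\,cs\,\sqrt2\,\Big(c^2(1+2s^2)+\sqrt{c^4(1+2s^2)^2+4c^2s^6}\Big)^{-1/2}.$$
It lies in $(-1,1)$ and it is a smooth function of $\varphi\in[0,\frac\pi3]$.

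Conversely, given $\varphi$ and $\epsilon$, define $h$ by $\cos2h=v$, define $X,Y$ by \eqref{eqXY} and set $Z=\epsilon W$. Then $z$ commutes with $[x,y^{-1}]$. By \eqref{eqquartic}, the three inner products agree, so that a rotation permutes $X,Y,Z$ cyclically, and the other two relations hold as well.

Every non-abelian admissible representation is therefore the end of a smooth path of representations, parametrized by $\varphi\in[0,\pi/N]$, that starts at the trivial one. Along this path, the three longitudes have angles $|\psi_j|=\gamma\leq2\varphi^2$. By Lemma~\ref{lemmaKK}, the distance from the Chern--Simons invariant to $0$ is at most
\[\frac3{2\pi^2}\int_0^{\pi/N}2\varphi^2\,d\varphi=\frac\pi{N^3}.\qedhere\]
\end{proof}

\begin{theorem} \label{thmain}
Let $N\geq3$ and $\omega=e^{2\pi i/N}$. Let $K$ be a knot with $\Delta_K(\omega)\neq0$ and $\sigma_\omega(K)\neq0$. Then
$$T_s(K)\geq\frac{N^3}\pi\,\tau_N(K).$$
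More generally, for any knot $J$ with $c_4^b(J)\leq N/2$,
$$T_s(K\,\sharp\,{-J})\geq\frac{N^3}\pi\big(\tau_N(K)-\beta_N(J)\big).$$
\end{theorem}
\begin{proof}
Set $b=T_s(K\,\sharp\,{-J})$. Since $K$ is concordant to $(K\,\sharp\,{-J})\,\sharp\,J$, it is planar cobordant to $J$ and $b$ borromean links. Two crossing changes of opposite signs unlink $B$, so that $c_4^b(B)\leq1$. Theorem~\ref{thcob} and Proposition~\ref{propborro} give $\tau_N(K)\leq\beta_N(J)+b\pi/N^3$. The first inequality is the case where $J$ is trivial.
\end{proof}

\section{Examples}

The $SU(2)$--representations of torus knots and twist knots were described by Klassen \cite{Kla}. We only need those with a small meridional angle, and we recover them below. For upper bounds, we use the following well-known observation.

\begin{lemma} \label{lemmatwist}
Assume that three sides of an embedded rectangle lie on a knot $K$, and that the rest of the rectangle meets $K$ transversely in $k$ interior points. Then a full twist of the rectangle near its fourth side can be realized by $k$ $\Delta$--moves.
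\end{lemma}
\begin{proof}
Push the twist along the rectangle until it disappears at the free end. Passing one intersection point exchanges the $3$--braids $s_1^2s_2^2$ and $s_2^2s_1^2$, up to mirror image. This is one $\Delta$--move, since $s_1^2s_2^2=(s_1s_2^{-1})^3s_2^2s_1^2$ and a $\Delta$--move trivializes $(s_1s_2^{-1})^3$.
\end{proof}

In particular, $K_{m+2}$ and $K_m$ differ by one $\Delta$--move, as noted in \cite{Mou}.

\begin{lemma} \label{lemmatorus}
Set $M=pq$ and assume $M/2<N<M$. Then $\Delta_{T(p,q)}(\omega)<0$ and
$$\beta_N(T(p,q))\leq\frac{(M-N)^2}{4MN^2}\leq\tau_N(T(p,q)).$$
\end{lemma}
\begin{proof}
The Alexander polynomial has exactly one root $e^{i\theta}$ with $0<\theta\leq2\pi/N$, the simple root $\theta=2\pi/M$. This gives the first claim.

The knot group is $\langle a,b\mid a^p=b^q\rangle$. A meridian is $\mu=a^ib^j$, where $iq+jp=1$, and the longitude is $\lambda=a^p\mu^{-M}$. Let $\rho$ be a non-abelian admissible representation. The central element $a^p$ is sent to $\pm1$. As $i$ is prime to $p$ and $j$ is prime to $q$, the images of $a^i$ and $b^j$ are not central. Varying the angle between the axes of $\rho(a)$ and $\rho(b)$ gives a path of representations. Along it, the real part $\cos\varphi$ of the image of $\mu$ is a non-constant affine function of the cosine of this angle.

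Follow this path in the direction where $\varphi$ decreases, until the axes are collinear. We reach a non-trivial abelian representation, with meridional angle $\varphi_0\in(0,\pi/N)$. It sends $\lambda$ to $1$, so that $M\varphi_0\in\pi\Z$, and thus $\varphi_0=\pi/M$. Along the path, the angle of the longitude is $\psi=-M(\varphi-\varphi_0)$. Continue to the trivial representation through abelian ones. Lemma~\ref{lemmaKK} gives
$$\cs(\rho)=\pm\frac M{4\pi^2}\Big(\frac\pi N-\frac\pi M\Big)^2=\pm\frac{(M-N)^2}{4MN^2}.$$
The last fraction is less than $\frac1{2N}$, and $\cs(\Theta)=0$. The inequalities follow.
\end{proof}

\begin{theorem} \label{thlinear}
For $k\geq1$, the knot $D_k=T(2,2k+1)\,\sharp\,{-T(2,2k-1)}$ satisfies $g_s(D_k)=c_4^b(D_k)=c_4(D_k)=1$ and $\frac25k\leq T_s(D_k)\leq T_r(D_k)\leq k$.
\end{theorem}
\begin{proof}
Set $K=T(2,2k+1)$ and $J=T(2,2k-1)$. One crossing change turns $D_k$ into the ribbon knot $J\,\sharp\,{-J}$, and $D_k$ has signature $\pm2$. This proves the equalities.

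Both $K$ and $J$ are obtained by joining the two components of the torus link $T(2,2k)$ with a short band, and the two bands differ by a full twist. One component bounds a disk whose interior misses the band and meets the other component in $k$ points. Lemma~\ref{lemmatwist}, applied to the union of this disk and the band, gives $T_r(D_k)\leq k$.

For $k\leq2$, the lower bound holds because $D_k$ is not slice. For $k\geq3$, take $N=2k+2$. Lemma~\ref{lemmatorus} applies to both $K$ and $J$, with $M=4k+2$ and $M=4k-2$, and we have $c_4^b(J)\leq k-1$. By \eqref{eqsign} and Theorem~\ref{thmain},
$$T_s(D_k)\geq\frac N\pi\Big(1-\frac{N^2}{(4k+2)(4k-2)}\Big)=\frac2\pi\cdot\frac{(k+1)(3k^2-2k-2)}{4k^2-1}\geq\frac{4k}{3\pi}.$$
The last inequality is equivalent to $k^3+3k^2-10k-6\geq0$, which holds for $k\geq3$. Finally $\frac4{3\pi}>\frac25$.
\end{proof}

\begin{theorem} \label{thtorus}
Set $a=\frac1{24}(p^2-1)(q^2-1)$. Then $\frac15a\leq T_s(T(p,q))\leq T_r(T(p,q))\leq a$.
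\end{theorem}
\begin{proof}
By \cite{NNU}, $T(p,q)$ can be unknotted by $a$ $\Delta$--moves. If $M=pq\leq12$, then $a\leq5$, and the lower bound holds because $T(p,q)$ is not slice. If $M\geq13$, take $N=\lfloor M/2\rfloor+1$. Lemma~\ref{lemmatorus}, \eqref{eqsign} and Theorem~\ref{thmain} give
\[T_s(T(p,q))\geq\frac{N(M-N)^2}{4\pi M}\geq\frac{(M-2)^2}{32\pi}\geq\frac{(M-1)^2}{120}\geq\frac a5.\qedhere\]
\end{proof}

We now turn to the twist knots. The knot $K_{2n-1}$ has Alexander polynomial $1+n(t-2+t^{-1})$. Its group is generated by two meridians $x,y$, with the single relation
$$xw^n=w^ny,\qquad w=[x,y^{-1}].$$
The longitude that commutes with $x$ is $w^n\bar w^n$, where $\bar w=[y,x^{-1}]$, see \cite{HS}.

\begin{lemma} \label{lemmatwistcs}
If $n\geq2$, $N\geq7$ and $N^2\geq2\pi n$, then
$$\tau_N(K_{2n-1})\geq\frac{\sin^2(\pi/N)}{\pi^2}-\frac1{16n-8}.$$
\end{lemma}
\begin{proof}
We use the notation of \eqref{eqXY} and Lemma~\ref{lemmacomm}, so that $w^n=\cos n\gamma+\sin n\gamma\ W$. The relation of the group reads $\cos n\gamma\,(X-Y)=\sin n\gamma\,(WY-XW)$. We have
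$$X-Y=2\sin h\ \jj,\qquad WY-XW=\frac{2P\cos h}{\cos(\gamma/2)}\,\jj,$$
and $P\cos h=\cos h-\sin h\sin\frac\gamma2$. Hence the relation is equivalent to
\begin{equation} \label{eqrel}
\sin h\,\cos\big((n-\tfrac12)\gamma\big)=\cos h\,\sin n\gamma.
\end{equation}

Let $\rho$ be a non-abelian admissible representation. Its parameter $\gamma$ satisfies $\gamma\leq2\pi^2/N^2\leq\pi/n$. The value $\pi/n$ does not solve \eqref{eqrel}, so that both sides of \eqref{eqrel} are positive. Set $R=\sin\frac\gamma2$ and $S=\sin\big((2n-\frac12)\gamma\big)$. The identities
\begin{align*}
\sin^2n\gamma+\cos^2\big((n-\tfrac12)\gamma\big)&=1+RS,\\
2\sin n\gamma\,\cos\big((n-\tfrac12)\gamma\big)&=R+S,
\end{align*}
together with $R=s^2\sin2h$, give
\begin{equation} \label{eqparam}
\sin h=\frac{\sin n\gamma}{\sqrt{1+RS}},\quad\cos h=\frac{\cos\big((n-\frac12)\gamma\big)}{\sqrt{1+RS}},\quad c^2=\frac{S(1-R^2)}{R+S}.
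\end{equation}
Since $R+S>0$, we get $S>0$, that is $\gamma<\frac{2\pi}{4n-1}$.

Conversely, \eqref{eqparam} defines a representation for every $\gamma\in(0,\frac{2\pi}{4n-1})$. On this interval $R/S$ is increasing, because $\theta\cot\theta$ is decreasing on $(0,\pi)$. Hence $\varphi$ increases with $\gamma$. The path extends smoothly to $\gamma=0$, where $h=0$, $s^2=\frac1{4n}$ and the representation is abelian. Keep the part of the path between $\gamma=0$ and $\rho$, and let $\psi$ be the angle of the longitude along it. Preceding it with a path of abelian representations, we get $\cs(\rho)=\pm\frac1{2\pi^2}\int\psi\,d\varphi$ from Lemma~\ref{lemmaKK}.

Conjugation by $\ii$ exchanges $x$ and $y$, so that the longitude is $w^n\ii w^n\ii^{-1}=-(w^n\ii)^2$. Therefore
$$\Big|\sin\frac\psi2\Big|=|\mathrm{Re}(w^n\ii)|=\frac{2cs\,\sin h\,\sin n\gamma}{\cos(\gamma/2)}.$$
By \eqref{eqparam}, $\sin h\leq\sin n\gamma$ and $c\leq\cos\frac\gamma2$. As $\varphi\leq\frac\pi7$, this gives
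$$2cs\sin^2h\leq\Big|\sin\frac\psi2\Big|\leq2s<1.$$
It follows that $\psi$ has constant sign and that $|\psi|<\pi$. Thus $\cs(\rho)=\pm I$, where
$$I=\frac1{2\pi^2}\int|\psi|\,d\varphi,\qquad\frac1{\pi^2}\int\sin^2h\ d(s^2)\leq I<\frac1{2N}.$$

It remains to bound $I$ from below. Set $v=(4n-2)s^2$. Along the path, $v$ increases from a value less than $1$ to $v_1=(4n-2)\sin^2(\pi/N)$. By \eqref{eqparam}, $h\geq(n-\frac12)\gamma$. Hence $s^2\sin2h\leq\frac\gamma2\leq\frac h{2n-1}$, that is $v\leq\frac{2h}{\sin2h}$. Let $H:(1,\infty)\to(0,\frac\pi2)$ be the inverse of the increasing function $h\mapsto\frac{2h}{\sin2h}$. Then $h\geq H(v)$ whenever $v>1$, and an integration by parts gives
$$\int_1^\infty\cos^2H\,dv=-1+\int_0^{\pi/2}2H\,dH=\frac{\pi^2}4-1.$$
Consequently $\int\sin^2h\,dv\geq v_1-\frac{\pi^2}4$. Dividing by $(4n-2)\pi^2$ gives the stated bound for $I$. This bound is also less than $\frac1N$, which is the contribution of $\Theta$ to $\tau_N$.
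\end{proof}

\begin{theorem} \label{thtwist}
For all $n\geq1$, $T_s(K_{2n-1})\geq\frac13\sqrt n$.
\end{theorem}
\begin{proof}
The knot has signature $\pm2$, so that it is not slice, and this settles the case $n\leq9$. For $n\geq10$, take $N=\lceil\sqrt{2\pi n}\,\rceil$. Then $N\geq8$, $2\pi n\leq N^2\leq8n$ and
$$\sin^2\frac\pi N\geq\frac{\pi^2}{N^2}\Big(1-\frac{\pi^2}{3N^2}\Big)\geq\frac{\pi^2}{N^2}\Big(1-\frac\pi{60}\Big).$$
In particular $\Delta_{K_{2n-1}}(\omega)=1-4n\sin^2\frac\pi N<0$. By \eqref{eqsign}, Theorem~\ref{thmain} and Lemma~\ref{lemmatwistcs},
$$T_s(K_{2n-1})\geq\frac N\pi\Big(1-\frac\pi{60}-\frac{N^2}{16n-8}\Big)\geq\sqrt{\frac{2n}\pi}\,\Big(1-\frac\pi{60}-\frac{10}{19}\Big).$$
The right-hand side exceeds $0.336\sqrt n$.
\end{proof}

\begin{corollary} \label{corpairs}
For all integers $1\leq c\leq t$, there is a knot with $g_s=c_4^b=c_4=u=c$ and $T_s=t$. For $c=1$, it can be chosen to be a twist knot.
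\end{corollary}
\begin{proof}
Let $J_n$ be the connected sum of $K_{2n-1}$ and $c-1$ copies of $K_1$, all taken with signature $-2$. It has signature $-2c$ and unknotting number at most $c$, so that $g_s=c_4^b=c_4=u=c$. One $\Delta$--move unknots the trefoil, hence $T_s(J_1)=c$. The integers $T_s(J_n)$ and $T_s(J_{n+1})$ differ by at most $1$, and $T_s(J_n)\geq\frac13\sqrt n-(c-1)$. The sequence $T_s(J_n)$ therefore takes every value $t\geq c$.
\end{proof}

\section{Twist knots in the topological category}

Murakami \cite{Mur} showed that every Conway polynomial with second coefficient $\pm1$ is that of a knot which one $\Delta$--move unknots. The next result is in the same spirit. We bring the second coefficient to $1$ by a concordance, and we keep track of the whole Seifert form.

\begin{theorem} \label{thtop}
For every twist knot $K$, there is a knot $J$ with $\Delta_J=1$ and $T_s(K\,\sharp\,{-J})\leq2$.
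\end{theorem}
\begin{proof}
Up to mirror image, $K$ has a genus one Seifert surface with matrix $\left(\begin{smallmatrix}1&0\\1&n\end{smallmatrix}\right)$, where $n\in\Z$. After at most one $\Delta$--move, we can assume that $n=1-2k$ is odd. It then suffices to find a knot concordant to $K$ that one $\Delta$--move turns into a knot with Alexander polynomial $1$.

We first define a Seifert form. In $\Z[\xi]$, set $r=\xi^2-\xi$ and
$$f=(r+n)(r+k)^2=r^3+r^2+(k^2+2nk)r+nk^2.$$
The ring $H=\Z[\xi]/(f)$ is free of rank $6$, and it has an involution given by $\bar\xi=1-\xi$, which fixes $r$. Let $\ell:H\to\Z$ be the coefficient of $\xi^5$ in the representative of degree at most $5$. It satisfies $\ell(\bar x)=-\ell(x)$. Set
$$\langle x,y\rangle=\ell(x\bar y),\qquad\theta(x,y)=\langle\xi x,y\rangle.$$
The first form is skew-symmetric, and it is unimodular because $f$ is monic. Moreover $\theta(x,y)-\theta(y,x)=\langle x,y\rangle$, so that $\theta$ is a Seifert form. We will realize it in two ways.

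The ideal $I=(r+n)(r+k)H$ is a direct summand of rank $2$, with symplectic orthogonal $I^\perp=(r+k)H$. The form $\theta$ vanishes on $I\times I^\perp$ and on $I^\perp\times I$. The elements $r+k$ and $\xi(r+k)$ span a complement of $I$ in $I^\perp$, on which $\theta$ has matrix $\left(\begin{smallmatrix}1&0\\1&n\end{smallmatrix}\right)$. Complete these two elements and a basis of $I$ into a symplectic basis of $H$. Starting with the Seifert surface of $K$, attach two small trivial untwisted bands for the basis of $I$. Then attach two dual bands, twisted and linked with the others so as to realize $\theta$. Let $K'$ be the boundary. Cutting the last two bands gives the split union of $K$ and a trivial $2$--component link, so that $K'$ is concordant to $K$.

Now set $a=\xi^3$. In $H$, we have $a\bar a=-r^3=f-r^3$, which is a monic polynomial of degree $4$ in $\xi$. Hence $\theta(a,a)=\langle\xi a,a\rangle=1$. Thus $a$ and $b=\xi a$ span a unimodular plane, $\theta(a,b)=0$, and $\theta(a,x)=\theta(x,a)=0$ for all $x$ in the symplectic orthogonal of this plane. We can therefore realize $\theta$ by a disk with six bands in which $a$ is the core of a Hopf band, plumbed across the band of $b$. Let $K''$ be the boundary. Near the Hopf band, $K''$ is obtained by cutting the band of $b$ and hooking its two ends into a clasp. By Lemma~\ref{lemmatwist}, a full twist of this band is one $\Delta$--move. For the appropriate sign of the twist, the new Seifert form is
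$$\theta'(x,y)=\langle\Xi x,y\rangle,\qquad\Xi x=\xi x+\langle x,a\rangle\,a.$$
For a polynomial $g$ of degree at most $5$, partial fractions give $\ell\big(g/(t-\xi)\big)=g(t)/f(t)$. Hence
$$\det(t-\Xi)=f(t)\Big(1-\ell\Big(\frac{a\bar a}{t-\xi}\Big)\Big)=r(t)^3=t^3(t-1)^3.$$
Up to a unit, the Alexander polynomial of $\theta'$ is then $\det(1+(t-1)\Xi)=t^3$. So one $\Delta$--move turns $K''$ into a knot with Alexander polynomial $1$.

It remains to transfer this property to $K'$. By a theorem of Naik and Stanford \cite{NS}, two knots are $S$--equivalent if and only if they are related by doubled $\Delta$--moves. This applies to $K''$ and $K'$. A $\Delta$--move and a doubled $\Delta$--move each take place in a ball that meets the knot in a trivial tangle. Such a ball is a regular neighborhood of a tree with its leaves on the knot. By general position, the two balls can be made disjoint, and the moves then commute. Since doubled $\Delta$--moves preserve the Alexander polynomial, they preserve the property in question.
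\end{proof}

\begin{corollary} \label{cortop}
Every twist knot satisfies $T^{\mathrm{top}}\leq2$. There are knots with Alexander polynomial $1$, with $c_4^b\leq3$ and with arbitrarily large $T$--genus.
\end{corollary}
\begin{proof}
In Theorem~\ref{thtop}, $K$ is planar cobordant to $J$ and at most two borromean links, and $J$ bounds a locally flat disk by Freedman's theorem \cite[Theorem~11.7B]{FQ}. This proves the first claim. Moreover $c_4^b(J)\leq c_4^b(K)+T_s(K\,\sharp\,{-J})\leq3$. For $K=K_{2n-1}$, Theorem~\ref{thtwist} gives $T_s(J)\geq\frac13\sqrt n-2$.
\end{proof}

\begin{thebibliography}{NNU}

\bibitem[BL]{BL} S. Baader \& L. Lewark, \emph{\'Etude on the Delta-unknotting number}, arXiv:2607.20212.

\bibitem[DS]{DS} A. Daemi \& C. Scaduto, \emph{Chern--Simons functional, singular instantons, and the $4$--dimensional clasp number}, J. Eur. Math. Soc. 26 (2024).

\bibitem[Don]{Don} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

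\bibitem[DK]{DK} S. K. Donaldson \& P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[Ech]{Ech} M. Echeverria, \emph{A generalization of the Tristram--Levine knot signatures as a singular Furuta--Ohta invariant for tori}, arXiv:1908.11359.

\bibitem[FP]{FP} P. Feller \& J. Park, \emph{A note on the four-dimensional clasp number of knots}, arXiv:2009.01815.

\bibitem[FS]{FS} R. Fintushel \& R. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. 122 (1985).

\bibitem[FQ]{FQ} M. Freedman \& F. Quinn, \emph{Topology of $4$--manifolds}, Princeton University Press, 1990.

\bibitem[Fur]{Fur} M. Furuta, \emph{Homology cobordism group of homology $3$--spheres}, Invent. Math. 100 (1990).

\bibitem[HK]{HK} M. Hedden \& P. Kirk, \emph{Chern--Simons invariants, $SO(3)$ instantons, and $\Z/2$--homology cobordism}, arXiv:1009.5365.

\bibitem[HLM]{HLM} H. Hilden, M. T. Lozano \& J. M. Montesinos, \emph{On the Borromean orbifolds: geometry and arithmetic}, in Topology '90, de Gruyter, 1992.

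\bibitem[HS]{HS} J. Hoste \& P. Shanahan, \emph{A formula for the $A$--polynomial of twist knots}, J. Knot Theory Ramifications 13 (2004).

\bibitem[Imo]{Imo} H. Imori, \emph{Instanton knot invariants with rational holonomy parameters and an application for torus knot groups}, arXiv:2108.13998.

\bibitem[KMS]{KMS} A. Kawauchi, H. Murakami \& K. Sugishita, \emph{On the $T$--genus of knot cobordism}, Proc. Japan Acad. Ser. A 59 (1983).

\bibitem[KK]{KK} P. Kirk \& E. Klassen, \emph{Chern--Simons invariants of $3$--manifolds and representation spaces of knot groups}, Math. Ann. 287 (1990).

\bibitem[Kla]{Kla} E. Klassen, \emph{Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. 326 (1991).

\bibitem[Kro]{Kro} P. B. Kronheimer, \emph{An obstruction to removing intersection points in immersed surfaces}, Topology 36 (1997).

\bibitem[KM1]{KM1} P. B. Kronheimer \& T. S. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology 32 (1993).

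\bibitem[KM2]{KM2} P. B. Kronheimer \& T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011).

\bibitem[Liv]{Liv} C. Livingston, \emph{Signed clasp numbers of knots and four-genus bounds}, New York J. Math. 31 (2025), 1316--1323.

\bibitem[Mil]{Mil} A. N. Miller, \emph{Amphichiral knots with large $4$--genus}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem[Mou]{Mou} D. Moussard, \emph{Slice genus, $T$--genus and $4$--dimensional clasp number}, arXiv:2101.01553.

\bibitem[Mur]{Mur} H. Murakami, \emph{Delta-unknotting number and the Conway polynomial}, Kobe J. Math. 10 (1993).

\bibitem[MN]{MN} H. Murakami \& Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. 284 (1989).

\bibitem[MS]{MS} H. Murakami \& K. Sugishita, \emph{Triple points and knot cobordism}, Kobe J. Math. 1 (1984).

\bibitem[NS]{NS} S. Naik \& T. Stanford, \emph{A move on diagrams that generates $S$--equivalence of knots}, J. Knot Theory Ramifications 12 (2003).

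\bibitem[Nak]{Nak} K. Nakamura, \emph{The gaps between the $\Delta$--unknotting number and its lower bounds}, arXiv:2611.17624.

\bibitem[NNU]{NNU} K. Nakamura, Y. Nakanishi \& Y. Uchida, \emph{Delta-unknotting number for knots}, J. Knot Theory Ramifications 7 (1998).

\bibitem[Oka]{Oka} M. Okada, \emph{Delta-unknotting operation and the second coefficient of the Conway polynomial}, J. Math. Soc. Japan 42 (1990).

\bibitem[Vir]{Vir} O. Viro, \emph{Branched coverings of manifolds with boundary and link invariants, I}, Math. USSR Izv. 7 (1973).

\end{thebibliography}

\end{document}
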